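\documentclass[reqno]{amsproc}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp inverse uniqueness results for Dirac operators]{Sharp inverse uniqueness results for one-dimensional weighted Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two weighted Dirac operators with the same spectral measure are known to agree up to a Liouville transformation if the quotient of their de Branges functions is of bounded type. We replace this assumption with the optimal growth condition: the logarithm of the quotient may grow like $r\ln r$, up to an explicit constant given by the lengths of the two operators. In particular, uniqueness holds for all solutions of finite exponential type. For any two finite lengths we construct different operators with smooth potentials and the same spectral measure which attain the constant. We also show that the rate $r\ln r$ is optimal for infinite lengths.
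\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of when a weighted Dirac operator with two singular endpoints is determined by its scalar spectral measure. Singular Weyl--Titchmarsh--Kodaira theory \cite{bekt,gz,kst} provides such a measure $\rho$ whenever there is a real entire solution $\Phi$ which lies in the domain of the operator near the left endpoint. This solution is unique only up to a zero-free entire factor, and a uniqueness theorem has to restrict this freedom; see \cite[Section~4]{je} for a Schr\"odinger example with a factor of infinite order. Eckhardt, Kostenko and Teschl \cite[Theorem~4.1]{ekt} proved uniqueness up to a Liouville transformation under the assumption that the quotient $E/\tilde E$ of the two de Branges functions is of bounded type in the upper half-plane. This is the hypothesis of de Branges' ordering theorem \cite[Theorem~35]{dB}, and it is usually verified by showing that both solutions belong to the Cartwright class.

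Other results impose different restrictions. The uniqueness theorems in \cite{bekt} require the two solutions to have the same asymptotics along suitable rays, and Langer and Woracek \cite{lw} treat the canonical systems whose spectral measures have power growth. It is also known that bounded type can be replaced by zero exponential type in the ordering theorem; see Kotani \cite{ko} and \cite[Appendix]{je2}, as well as \cite{abb,abbh} for other spaces of entire functions. However, the de Branges functions of a Dirac operator are never of zero exponential type.

Our aim is to determine exactly how much growth is admissible. The answer involves the lengths $\ell$, $\tilde\ell\in(0,\infty]$ of the two operators, where $\ell=\int\sqrt{\det R}$ and $R$ is the weight matrix. Our main result (Theorem~\ref{thmMain}) says that the spectral measure determines the operator if
\begin{equation}\label{eqIntro}
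 \limsup_{r\to\infty}\frac{1}{r\ln r}\int_0^\pi \ln^+\biggl|\frac{E(r\E^{\I\theta})}{\tilde E(r\E^{\I\theta})}\biggr|\sin\theta\,d\theta<\frac{\ell+\tilde\ell}{2\pi}.
\end{equation}
For a quotient of bounded type, the integral is only $O(r)$. As a consequence, the Cartwright class can be replaced by the class of all entire functions of growth $\exp(o(r\ln r))$, and by $\exp(O(r\ln r))$ if one of the lengths is infinite. This applies to operators on the line with exponentially growing potentials, which have no solution $\Phi$ of exponential type. Conversely, Theorem~\ref{thmSharp} shows that neither the rate nor the constant nor the strict inequality in \eqref{eqIntro} can be improved, even for $R=I$ and smooth potentials.

We prove that \eqref{eqIntro} forces the quotient to be of bounded type and then apply \cite[Theorem~4.1]{ekt}. The two auxiliary entire functions which we use come from de Branges' proof of the ordering theorem. As in that proof, they are studied by Carleman's method \cite{ca}, here in the form of a monotone product as in Alt, Caffarelli and Friedman \cite{acf}. The new point is that positivity of $\det R$ opens a gap between the sets where these functions are large, and that this gap produces the logarithm. The counterexamples use the double commutation method \cite{begt,te} in the operator form of the generalized B\"acklund--Darboux transformation \cite{ssr}.

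\section{Dirac operators and their de Branges spaces}\label{s2}

Throughout, $y$ denotes the imaginary part of $z\in\C$, we write $t^\pm=\max(\pm t,0)$, and $C$ stands for positive constants which may change from line to line. On an interval $(a,b)$ we consider the differential expression
\begin{equation}
 \tau f=R^{-1}(Jf'+Qf),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
under the assumptions of \cite{ekt}.

\begin{hypothesis}\label{hyp}
The coefficients $Q$ and $R$ are locally integrable, real and symmetric, and $R$ is positive definite almost everywhere. The operator $S$ is a self-adjoint realization of $\tau$ in $L^2((a,b);R\,dx)$ with separated boundary conditions. For every $z\in\C$, the function $\Phi(z,\cdot\,)$ is a nontrivial solution of $(\tau-z)u=0$ which is square integrable near $a$ and satisfies the boundary condition there (if any), and $\Phi(\,\cdot\,,x)$ is real entire for every $x$.
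\end{hypothesis}

The Wronskian $W_x(f,g)=f_1(x)g_2(x)-f_2(x)g_1(x)$ of solutions $f$ and $g$ with spectral parameters $\zeta$ and $z$ obeys the Lagrange identity
\begin{equation}\label{eqLagrange}
 \frac{d}{dx}W_x(f,g)=(\zeta-z)\,f^\top R\,g.
\end{equation}
The spectral measure $\rho$ is the Borel measure for which the transformation $\hat f(z)=\int_a^b f^\top R\,\Phi(z,\cdot\,)\,dx$ extends to a unitary map onto $L^2(\R;d\rho)$ that takes $S$ to multiplication with the independent variable.

We need the following facts from \cite[Section~3]{ekt}. For $c\in(a,b)$, the function
\begin{equation}
 E(z,c)=\Phi_1(z,c)+\I\Phi_2(z,c)
\end{equation}
satisfies $|E(z,c)|>|E(z^*,c)|$ for $y>0$ and has no real zeros. (The opposite sign is printed in \cite{ekt}; ours is the one for which this inequality holds.) In particular, $\|\Phi(z,c)\|\le|E(z,c)|\le\sqrt2\,\|\Phi(z,c)\|$ for $y\ge0$. The associated de Branges space $B(c)$ consists of the transforms of the functions supported in $(a,c]$. It increases with $c$, is a proper closed subspace of $L^2(\R;d\rho)$, and has the reproducing kernel
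\begin{equation}\label{eqK}
\begin{split}
 K(\zeta,z,c)&=\int_a^c\Phi(\zeta^*,x)^\top R(x)\Phi(z,x)\,dx\\
 &=\frac{E(z,c)E(\zeta,c)^*-E(\zeta^*,c)E(z^*,c)^*}{2\I(\zeta^*-z)}.
\end{split}
\end{equation}
For $F\in B(c)$, the quotient $F/E(\,\cdot\,,c)$ is of bounded type in $\C^+$, that is, a quotient of bounded analytic functions. Hence so is $E(\,\cdot\,,c)/E(\,\cdot\,,d)$ for all $c$, $d\in(a,b)$.

Quantities belonging to a second operator $\tilde S$ satisfying Hypothesis~\ref{hyp} carry a tilde. We call $S$ and $\tilde S$ \emph{Liouville equivalent} if there are a locally absolutely continuous increasing bijection $\eta:(a,b)\to(\tilde a,\tilde b)$ and a locally absolutely continuous function $\Gamma:(a,b)\to\R^{2\times2}$ with $\det\Gamma=1$ such that
\begin{equation}
 \eta'\tilde R\circ\eta=\Gamma^*R\,\Gamma,\qquad \eta'\tilde Q\circ\eta=\Gamma^*Q\,\Gamma+\Gamma^*J\,\Gamma',
\end{equation}
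and such that the unitary map $U\tilde f=\Gamma\,(\tilde f\circ\eta)$ satisfies $S=U\tilde SU^{-1}$.

\begin{theorem}[{\cite[Theorem~4.1]{ekt}}]\label{thmEKT}
If $\rho=\tilde\rho$ and $E(\,\cdot\,,c)/\tilde E(\,\cdot\,,\tilde c)$ is of bounded type in $\C^+$ for some $c$ and $\tilde c$, then $S$ and $\tilde S$ are Liouville equivalent.
\end{theorem}

We set $\ell(c,d)=\int_c^d\sqrt{\det R(x)}\,dx$ and call $\ell=\ell(a,b)\in(0,\infty]$ the \emph{length} of $S$. It is invariant under Liouville equivalence and equals $b-a$ if $R=I$. The first estimate below is a pointwise form of one half of the Krein--de Branges formula for the exponential type.

\begin{lemma}\label{lemK}
Let $a<c<d<b$.
\begin{enumerate}
\item[(i)] $K(z,z,d)\ge\E^{2\ell(c,d)y}K(z,z,c)$ for $y>0$.
\item[(ii)] $C^{-1}|z+\I|^{-2}|E(z,c)|^2\le K(z,z,c)\le(4y)^{-1}|E(z,c)|^2$ for $y>0$.
\item[(iii)] $\bigl|\ln\|\Phi(z,d)\|-\ln\|\Phi(z,c)\|\bigr|\le C(1+|z|)$ for $z\in\C$.
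\item[(iv)] If $\Phi(\,\cdot\,,c)$ is of order at most one, then $\|\Phi(\I y,c)\|\ge\|\Phi(0,c)\|$ for $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=p+\I q$ with real vectors $p$ and $q$. Then $yK(z,z,x)=\im(\Phi_1\Phi_2^*)=|\det(p,q)|$ by \eqref{eqK}, and therefore
\[
 \partial_xK(z,z,x)=\|R^{1/2}p\|^2+\|R^{1/2}q\|^2\ge2\sqrt{\det R}\;yK(z,z,x).
\]
This gives (i). The upper bound in (ii) is clear from \eqref{eqK}. The lower bound follows from $|K(\I,z,c)|^2\le K(\I,\I,c)K(z,z,c)$ and
\[
 2|z+\I|\,|K(\I,z,c)|\ge(|E(\I,c)|-|E(-\I,c)|)\,|E(z,c)|.
\]
Gronwall's lemma yields (iii). Finally, both components of $\Phi(\,\cdot\,,c)$ have only real zeros because $\im(\Phi_1\Phi_2^*)\ne0$ off the real line, so (iv) follows from their Hadamard products.
\end{proof}

In particular, the exponential type of $E(\,\cdot\,,c)$ is at least $\ell(a,c)$, which is always positive and may be infinite.

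We will also use two standard facts from function theory (see \cite{lev}). First, a meromorphic function $N$ of bounded type in $\C^+$ satisfies
\begin{equation}\label{eqBT}
 \int_0^\pi\ln^+|N(r\E^{\I\theta})|\sin\theta\,d\theta=O(r),\qquad \int_\R\frac{\ln^+|N(\lam)|}{1+\lam^2}\,d\lam<\infty.
\end{equation}
Second, if $F\not\equiv0$ is analytic in the closed upper half-plane with zeros $r_k\E^{\I\theta_k}$, then Carleman's formula states that
\begin{equation}\label{eqCarleman}
\begin{split}
 \sum_{1<r_k<r}\Bigl(\frac1{r_k}-\frac{r_k}{r^2}\Bigr)\sin\theta_k&=\frac1{\pi r}\int_0^\pi\ln|F(r\E^{\I\theta})|\sin\theta\,d\theta\\
 &\quad+\frac1{2\pi}\int_{1<|\lam|<r}\Bigl(\frac1{\lam^2}-\frac1{r^2}\Bigr)\ln|F(\lam)|\,d\lam+O(1).
\end{split}
\end{equation}

\section{A growth estimate for harmonic functions}\label{s3}

The following proposition is the analytic core of our uniqueness result.

\begin{proposition}\label{propGrowth}
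Let $v$ be harmonic in $\C^+$, let $\ell_1$, $\ell_2>0$ and let $u_j=\ln^+|f_j|$, where $f_1$, $f_2$ are nonconstant real entire functions of order at most one with $|f_j(0)|<1$. Suppose that
\begin{equation}\label{eqH1}
 u_1(z)\le(v(z)-\ell_1y)^+,\qquad u_2(z)\le(-v(z)-\ell_2y)^+,\qquad y\ge1,
\end{equation}
and that, as $r\to\infty$,
\begin{equation}\label{eqH2}
 \int_{\{\theta\in(0,\pi)\,:\,r\sin\theta\ge1\}}|(v-u_1+u_2)(r\E^{\I\theta})|\sin\theta\,d\theta=O(r).
\end{equation}
Then there are $r_n\to\infty$ and $\kappa_n\in\R$ with $\liminf|\kappa_n|/\ln r_n\ge(\ell_1+\ell_2)/\pi$ such that
\begin{equation}\label{eqBlow}
 \frac{v(r_nz)}{\kappa_nr_n}\to\re z\quad\text{locally uniformly in }\C^+.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: A differential inequality.} We use the coordinates $z=\E^{t+\I\theta}$, consider large $t$, and write $\|\cdot\|_2$ for the $L^2$ norm with respect to $\theta\in(-\pi,\pi)$. Put $m_j(t)=\|u_j\|_2^2$. The function $u_j^2$ has a locally Lipschitz gradient and its Laplacian equals $2|\nabla u_j|^2$ almost everywhere. Hence $m_j'$ is locally Lipschitz and
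\[
 m_j''=2\|\partial_tu_j\|_2^2+2\|\partial_\theta u_j\|_2^2
\]
almost everywhere. As $m_j$ is convex and vanishes near $-\infty$, but not identically, we have $m_j'>0$ for large $t$. Define
\[
 p_j=\frac{m_j''}{2m_j'},\qquad A_j=\E^{-t}\sqrt{m_j'/\pi},\qquad A=\sqrt{A_1A_2},
\]
so that $p_j\ge0$ and $A_j'/A_j=p_j-1$.

Let $\vartheta_j(t)$ be the angular measure of the set where $u_j>0$ on the circle $|z|=\E^t$, and put $\gamma=2\pi-\vartheta_1-\vartheta_2$. Both $u_j$ are even in $\theta$, so \eqref{eqH1} shows that $u_1u_2=0$ for $|y|\ge1$. Thus $\gamma\ge-C\E^{-t}$. If $u_j$ has a zero on the circle, then the inequalities of Wirtinger and Cauchy--Schwarz give
\begin{equation}\label{eqChain}
 m_j''\ge4\|\partial_tu_j\|_2\|\partial_\theta u_j\|_2\ge\frac{4\pi}{\vartheta_j}\|\partial_tu_j\|_2\|u_j\|_2\ge\frac{2\pi}{\vartheta_j}m_j',
\end{equation}
that is, $p_j\ge\pi/\vartheta_j$. If this applies to both functions, then $p_1+p_2\ge4\pi/(2\pi-\gamma)\ge2+\gamma/\pi$. Otherwise one of them is positive on the whole circle, the other one has $\vartheta_j\le C\E^{-t}$, and so $p_1+p_2\ge3$. In any case
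\begin{equation}\label{eqODE}
 \frac{A'}{A}=\frac{p_1+p_2-2}{2}\ge\min\Bigl(\frac12,\frac{\gamma}{2\pi}\Bigr)\ge-C\E^{-t}.
\end{equation}
Therefore $A_*(t)=A(t)\exp(-C\E^{-t})$ is nondecreasing and $A$ is bounded away from zero. Since $m_j'(t)\le m_j(t+1)$ and $f_j$ is of order at most one, we also have
\begin{equation}\label{eqSlow}
 \ln A(t)=o(t),\qquad A(t)-A_*(t)\to0.
\end{equation}
Call a sequence $t_n\to\infty$ \emph{flat} if $A(t_n+k)/A(t_n-k)\to1$ for every $k\in\N$. Flat sequences exist by \eqref{eqSlow} and the monotonicity of $A_*$.

\emph{Step 2: The shape of $v$ along a flat sequence.} Let $t_n$ be flat and $r_n=\E^{t_n}$. By \eqref{eqODE}, the functions $s\mapsto(p_1+p_2)(t_n+s)$ tend to $2$ in $L^1_{\mathrm{loc}}(\R)$ and, after passing to a subsequence, for almost all $s$. We call $s$ regular if this convergence holds and the relations of Step~1 are valid at $t_n+s$ for all large $n$. For regular $s$, the inequalities $p_j\ge\pi/\vartheta_j$ and $\vartheta_1+\vartheta_2\le2\pi+o(1)$ force $\vartheta_j\to\pi$ and $p_j\to1$ at $t_n+s$. Since $0\le p_j\le p_1+p_2$, the last convergence also holds in $L^1_{\mathrm{loc}}(\R)$, whence $A_j(t_n+s)/A_j(t_n)\to1$.

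Fix a regular $s$. All members of \eqref{eqChain} are asymptotically equal at $t_n+s$, which implies $\|\partial_\theta u_j\|_2^2\sim\|u_j\|_2^2\sim m_j'/2$. Consequently, the functions
\[
 U_{j,n}(\theta)=\frac{u_j(r_n\E^{s+\I\theta})}{A_j(t_n)\,r_n\E^s}
\]
satisfy $\|U_{j,n}\|_2^2\to\pi/2$ and $\|U_{j,n}'\|_2^2\to\pi/2$. In particular, they are precompact in the uniform norm. Any limit $U_j$ is even and nonnegative, is positive on a set of measure at most $\pi$, and satisfies $\|U_j'\|_2^2\le\|U_j\|_2^2=\pi/2$. By the case of equality in Wirtinger's inequality, $U_j$ is one of the functions $(\cos\theta)^\pm$. Since $U_1U_2=0$ for simultaneous limits, we arrive at
\begin{equation}\label{eqCos}
 U_1(\theta)=(\pm\cos\theta)^+,\qquad U_2(\theta)=(\pm\cos\theta)^-.
\end{equation}

Now let $M_n=\max_jA_j(t_n)$, which is bounded away from zero. By \eqref{eqH2}, the above bounds and the monotonicity of $m_j$, the harmonic functions $v(r_nz)/(M_nr_n)$ are bounded in $L^1_{\mathrm{loc}}(\C^+)$. Along a subsequence they converge, locally uniformly together with their derivatives, to a harmonic function $v_\infty$. We may also assume that $A_j(t_n)/M_n\to\alpha_j$ and that $M_n$ has a limit in $(0,\infty]$.

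Suppose this limit is finite and let $s$ be regular. By \eqref{eqCos} and \eqref{eqH1}, for large $n$ the function $v$ changes sign on the arc $|\theta-\pi/2|\le\pi/4$ of the circle $|z|=r_n\E^s$. Because $|\partial_\theta v|\le Cr_n$ on a slightly larger arc, we have $-\ell_2y\le v\le\ell_1y$, and thus $u_1=u_2=0$, on an arc of fixed angular length. This contradicts $\vartheta_1+\vartheta_2\to2\pi$.

Hence $M_n\to\infty$, and for regular $s$ we obtain from \eqref{eqH2} and \eqref{eqCos} that
\[
 v_\infty(\E^{s+\I\theta})=\E^s\bigl(\alpha_1(\pm\cos\theta)^+-\alpha_2(\pm\cos\theta)^-\bigr),\qquad\theta\in(0,\pi).
\]
Differentiability at $\theta=\pi/2$ gives $\alpha_1=\alpha_2$, so both are equal to one. By continuity, the sign does not depend on $s$. We have shown that every flat sequence has a subsequence along which $A(t_n)\to\infty$ and \eqref{eqBlow} holds with $\kappa_n=\pm A(t_n)$.

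\emph{Step 3: The gap.} Along such a subsequence, the following holds uniformly for $r\in[r_n,\E r_n]$. The function $\theta\mapsto v(r\E^{\I\theta})$ is monotone on $|\theta-\pi/2|\le\pi/4$, has a zero at $\pi/2+o(1)$, and its derivative there is at most $(1+o(1))A(t_n)r$ in modulus. Therefore $-\ell_2y\le v\le\ell_1y$ on an arc of angular length $(\ell_1+\ell_2-o(1))/A(t_n)$. Both $u_j$ vanish on this arc and on its mirror image in the lower half-plane. As $\E^{-t_n}A(t_n)\to0$ by \eqref{eqSlow}, it follows that
\[
 \gamma(t)\ge\frac{2(\ell_1+\ell_2)-o(1)}{A(t_n)},\qquad t\in[t_n,t_n+1].
\]
Inserting this into \eqref{eqODE} yields
\begin{equation}\label{eqGain}
 A(t_n+1)-A(t_n)\ge\frac{\ell_1+\ell_2}{\pi}-o(1).
\end{equation}

\emph{Step 4: Summation.} Let $0<\kappa<(\ell_1+\ell_2)/\pi$. There are $k\in\N$ and $\delta>0$ such that every large integer $t$ satisfies
\[
 A_*(t+1)-A_*(t)\ge\kappa\qquad\text{or}\qquad A_*(t+k)\ge(1+\delta)A_*(t-k).
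\]
Indeed, otherwise there would be a flat sequence for which \eqref{eqGain} fails along every subsequence. Since $A_*$ is nondecreasing, \eqref{eqSlow} shows that only $o(T)$ integers $t\le T$ satisfy the second inequality. Thus $A_*(T)\ge\kappa T-o(T)$. This proves $\liminf_{t\to\infty}A(t)/t\ge(\ell_1+\ell_2)/\pi$, and the claim follows by applying Step~2 to any flat sequence.
\end{proof}

To verify the assumption on the order, we will use a version of a well-known estimate.

\begin{lemma}\label{lemOrder}
Let $u\ge0$ be continuous and subharmonic in $\C$ and let $p>0$. If $\int_0^{2\pi}u(r\E^{\I\theta})|\sin\theta|\,d\theta=O(r^p)$, then $u(z)=O(|z|^p)$.
\end{lemma}

\begin{proof}
Let $\mathcal M(r)=\max_{|z|\le r}u(z)$ and $1\le r\le r'<r'+d\le2r$. The strip $|y|<d/4$ covers less than half of any disc of radius $d$, and outside of it $u\le4u|y|/d$. The mean value inequality therefore gives $\mathcal M(r')\le\frac12\mathcal M(r'+d)+Cr^{p+3}d^{-3}$. Iterating along the radii $r(2-(9/10)^k)$, $k\ge0$, we get $\mathcal M(r)\le Cr^p$.
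\end{proof}

\section{Inverse uniqueness results}\label{s4}

Let $S$ and $\tilde S$ satisfy Hypothesis~\ref{hyp}. For $c\in(a,b)$ and $\tilde c\in(\tilde a,\tilde b)$ we put
\begin{equation}
 v(z)=\ln\biggl|\frac{E(z,c)}{\tilde E(z,\tilde c)}\biggr|,\qquad \Delta=\limsup_{r\to\infty}\frac1{r\ln r}\int_0^\pi v(r\E^{\I\theta})^+\sin\theta\,d\theta.
\end{equation}
By Lemma~\ref{lemK}~(iii), the number $\Delta\in[0,\infty]$ does not depend on $c$ and $\tilde c$. It vanishes under the assumption of Theorem~\ref{thmEKT} in view of \eqref{eqBT}.

\begin{theorem}\label{thmMain}
Suppose that
\begin{equation}\label{eqMain}
 \Delta<\frac{\ell+\tilde\ell}{2\pi}.
\end{equation}
If $\rho=\tilde\rho$, then $E(\,\cdot\,,c)/\tilde E(\,\cdot\,,\tilde c)$ is of bounded type in $\C^+$, and $S$ and $\tilde S$ are Liouville equivalent.
\end{theorem}

If one of the lengths is infinite, then \eqref{eqMain} only asks that $\Delta$ be finite. The theorem is a consequence of the following more precise statement.

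\begin{lemma}\label{lemStructure}
Suppose that $\rho=\tilde\rho$, that $\Delta<\infty$ and that $E(\,\cdot\,,c)/\tilde E(\,\cdot\,,\tilde c)$ is not of bounded type. Then for every $\kappa\in(0,(\ell+\tilde\ell)/\pi)$ there are $r_n\to\infty$ and $\kappa_n\in\R$ with $|\kappa_n|\ge\kappa\ln r_n$ such that \eqref{eqBlow} holds.
\end{lemma}

\begin{proof}
A change of $c$ and $\tilde c$ alters $v$ by $O(1+|z|)$ and affects neither the assumptions nor the claim. So we may choose $c<d$ and $\tilde c<\tilde d$ such that $\ell_1=\tilde\ell(\tilde c,\tilde d)$ and $\ell_2=\ell(c,d)$ satisfy $\ell_1+\ell_2>\pi\kappa$. We will verify the assumptions of Proposition~\ref{propGrowth}.

Take a nonzero real entire function $G\in B(c)$ and a nonzero real-valued function $P\in L^2(\R;d\rho)$ orthogonal to $\tilde B(\tilde d)$. The latter exists because $\tilde B(\tilde d)$ is a proper closed subspace which is invariant under conjugation. Following de Branges, we consider for $F\in\tilde B(\tilde d)$ the entire function
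\[
 I_F(z)=\int_\R\frac{G(\lam)F(z)-F(\lam)G(z)}{\lam-z}P(\lam)\,d\rho(\lam).
\]
For $F_1$, $F_2\in\tilde B(\tilde d)$ and nonreal $z$, the function $(F_2(\lam)F_1(z)-F_1(\lam)F_2(z))/(\lam-z)$ of $\lam$ lies in $\tilde B(\tilde d)$ and is thus orthogonal to $P$. This means that $F_2I_{F_1}=F_1I_{F_2}$. As the functions in $\tilde B(\tilde d)$ have no common zeros, there is a real entire function $f$ with $I_F=fF$ for all $F$. In terms of the Cauchy transform $\mathcal C_F(z)=\int F(\lam)P(\lam)(\lam-z)^{-1}d\rho(\lam)$ this reads
\begin{equation}\label{eqf}
 f(z)=\mathcal C_G(z)-\frac{G(z)}{F(z)}\,\mathcal C_F(z),\qquad z\in\C^+.
\end{equation}

For an upper bound on $f$, we choose $F=\tilde K(z,\cdot\,,\tilde d)$ and use $|\mathcal C_F(z)|\le\|F\|\|P\|/y$. With Lemma~\ref{lemK}~(i) and (ii) we get
\begin{equation}\label{eqfUp}
 |f(z)|\le\frac{\|G\|\|P\|}{y}\Biggl(1+\sqrt{\frac{K(z,z,c)}{\tilde K(z,z,\tilde d)}}\,\Biggr)\le\frac Cy\Bigl(1+\frac{|z+\I|}{\sqrt y}\,\E^{v(z)-\ell_1y}\Bigr).
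\end{equation}
For a lower bound, we choose $F=\tilde K(\lam,\cdot\,,\tilde d)$ with $\lam$ in the support of $P\,d\rho$. Then $FP\,d\rho$ is a nonzero finite real measure, so $\mathcal C_F$ does not vanish identically in $\C^+$. The functions $\mathcal C_F$, $\mathcal C_G$, $G/E(\,\cdot\,,c)$ and $F/\tilde E(\,\cdot\,,\tilde c)$ are of bounded type, and \eqref{eqf} gives
\begin{equation}\label{eqfLow}
 \frac{E(z,c)}{\tilde E(z,\tilde c)}=(\mathcal C_G(z)-f(z))N(z)
\end{equation}
with a meromorphic function $N$ of bounded type. In particular, $f$ is not a polynomial.

Put $f_1(z)=\eps(f(z)-f(0))/z$ and $u_1=\ln^+|f_1|$. If $\eps>0$ is small, then $|f_1(0)|<1$, and \eqref{eqfUp} and \eqref{eqfLow} show that
\begin{equation}\label{equ1}
 u_1\le(v-\ell_1y)^++\tfrac32\ln^+(1/y),\qquad v^+\le u_1+e_1
\end{equation}
for $z\in\C^+$ with $|z|\ge1$, where $e_1=\ln^+|\mathcal C_G|+\ln^+|N|+\ln(C|z+\I|)$. The second inequality also holds almost everywhere on $\R$, and $e_1$ obeys the two bounds in \eqref{eqBT}. Interchanging the two operators, we find $f_2$ and $e_2$ with
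\begin{equation}\label{equ2}
 u_2\le(-v-\ell_2y)^++\tfrac32\ln^+(1/y),\qquad v^-\le u_2+e_2.
\end{equation}
These inequalities imply \eqref{eqH1} and \eqref{eqH2}.

It remains to bound the orders. Let $p>1$. From $\Delta<\infty$, \eqref{equ1} and Lemma~\ref{lemOrder} we obtain $u_1=O(|z|^p)$. By \eqref{equ1} again, $\int_{1<|\lam|<r}v(\lam)^+\lam^{-2}d\lam=O(r^{p-1})$. Formula \eqref{eqCarleman} for the zero-free function $E(\,\cdot\,,c)/\tilde E(\,\cdot\,,\tilde c)$ now yields $\int_0^\pi v(r\E^{\I\theta})^-\sin\theta\,d\theta=O(r^p)$. Hence $u_2=O(|z|^p)$ by \eqref{equ2} and Lemma~\ref{lemOrder}, and Proposition~\ref{propGrowth} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If the quotient were not of bounded type, then Lemma~\ref{lemStructure} and Fatou's lemma would give $\Delta\ge\kappa\int_0^\pi(\cos\theta)^+\sin\theta\,d\theta=\kappa/2$ for all $\kappa<(\ell+\tilde\ell)/\pi$, contrary to \eqref{eqMain}. The last assertion follows from Theorem~\ref{thmEKT}.
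\end{proof}

It is convenient to have a criterion which treats the two solutions separately. It involves the number
\begin{equation}
 \sigma=\limsup_{|z|\to\infty}\frac{\ln\|\Phi(z,c)\|}{|z|\ln|z|}\in[0,\infty],
\end{equation}
which is again independent of $c$.

\begin{corollary}\label{corSigma}
Suppose that $\sigma+\tilde\sigma<(\ell+\tilde\ell)/\pi$. If $\rho=\tilde\rho$, then $S$ and $\tilde S$ are Liouville equivalent. In particular, this applies whenever $\Phi$ and $\tilde\Phi$ are of finite exponential type.
\end{corollary}

\begin{proof}
The subharmonic functions $\ln\|\Phi(\,\cdot\,,c)\|$ and $\ln\|\tilde\Phi(\,\cdot\,,\tilde c)\|$ are finite at zero, so their $L^1$ norms on the circle $|z|=r$ (with respect to $\theta$) are $O(r\ln r)$. Thus $\Delta<\infty$. Assume that the quotient is not of bounded type and apply Lemma~\ref{lemStructure} with some $\kappa>\sigma+\tilde\sigma$. The functions
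\[
 g_n(z)=\frac{\ln|E(r_nz,c)|+\ln|E(-r_nz^*,c)|}{r_n\ln r_n}
\]
are harmonic and locally uniformly bounded above in $\C^+$, and $g_n(\I)\ge-o(1)$ by Lemma~\ref{lemK}~(iv). So a subsequence converges to a harmonic function $g$ with $g(\I)\ge0$ and $g(z)\le2\sigma|z|$. At one of the points $r_nz$ and $-r_nz^*$ we have $v=-|\kappa_n|r_n(|\re z|+o(1))$. Writing $\ln|E|=\ln|\tilde E|+v$ at this point, we find
\[
 g(z)\le(\sigma+\tilde\sigma)|z|-\kappa|\re z|.
\]
Hence $g$ is negative on the rays $\arg z=\delta$ and $\arg z=\pi-\delta$ for small $\delta>0$. The sector between them has opening less than $\pi$, so the Phragm\'en--Lindel\"of and maximum principles give $g(\I)<0$, a contradiction.
\end{proof}

As an application, we consider operators with $R=I$ and
\begin{equation}\label{eqQ}
 Q(x)=\begin{pmatrix}0&q(x)\\q(x)&0\end{pmatrix}+V(x),
\end{equation}
where $q$ is large near the left endpoint.

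\begin{lemma}\label{lemPhi}
Suppose that $q>0$ on $(a,c]$ and that $1/q$ and $\|V\|$ are integrable on $(a,c)$, and put $w(x)=\exp\int_c^xq$. Then there is a unique solution $\Phi=w\phi$ of $(\tau-z)u=0$ with $\phi(z,x)\to(0,1)^\top$ as $x\to a$. It is real entire and square integrable near $a$, we have $W_a(\Phi(\zeta,\cdot\,),\Phi(z,\cdot\,))=0$ for all $\zeta$, $z\in\C$, and
\begin{equation}\label{eqPhiBound}
 \|\phi(z,x)\|\le\exp\int_a^x\bigl(\min(|y|,y^2/q)+\|V\|\bigr)
\end{equation}
as long as $q>0$ on $(a,x)$.
\end{lemma}

\begin{proof}
The equations for $\phi$ are $\phi_1'=-2q\phi_1+z\phi_2-(V\phi)_2$ and $\phi_2'=-z\phi_1+(V\phi)_1$. They imply
\begin{align*}
 \tfrac12(\|\phi\|^2)'&\le-2q|\phi_1|^2+2|y||\phi_1\phi_2|+\|V\|\|\phi\|^2\\
 &\le-q|\phi_1|^2+\bigl(\min(|y|,y^2/q)+\|V\|\bigr)\|\phi\|^2.
\end{align*}
Thus the solution with $\phi(z,s)=(0,1)^\top$ obeys \eqref{eqPhiBound} for $x\ge s$, and $\int_s^cq|\phi_1|^2$ is bounded independently of $s$. By the Cauchy--Schwarz inequality, it satisfies
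\[
 |\phi_2(z,x)-1|\le C(z)\Bigl(\Bigl(\int_a^x\frac1q\Bigr)^{1/2}+\int_a^x\|V\|\Bigr),\qquad s\le x\le c.
\]
By Montel's theorem, these solutions converge to a real entire one along some sequence $s\to a$. The limit inherits both bounds and therefore tends to $(0,1)^\top$ at $a$. Since $w\le1$ on $(a,c)$, the Wronskian of any two solutions with this behavior vanishes at $a$, which also proves uniqueness. Square integrability follows from $\int_x^cq\ge(c-x)^2/\int_a^c(1/q)$.
\end{proof}

\begin{corollary}
Suppose that $a=\tilde a=-\infty$, that $R=\tilde R=I$, and that both potentials are of the form \eqref{eqQ}, where $\|V\|$ is integrable and $q(x)\ge\E^{\eps|x|}$ near $-\infty$ for some $\eps>0$. Let $\Phi$ and $\tilde\Phi$ be the solutions from Lemma~\ref{lemPhi}. If $\rho=\tilde\rho$, then there are $\eta_0\in\R$ and a locally absolutely continuous real function $\varphi$ such that $\tilde b=b+\eta_0$ and, almost everywhere,
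\[
 \tilde Q(\eta_0+x)=\E^{-\varphi(x)J}Q(x)\E^{\varphi(x)J}-\varphi'(x)I.
\]
\end{corollary}

\begin{proof}
We have $\ell=\infty$, and \eqref{eqPhiBound} shows that $\sigma$ and $\tilde\sigma$ are finite. Hence Corollary~\ref{corSigma} applies. As in \cite[Corollary~4.2]{ekt}, the relation $\Gamma^*\Gamma=\eta'I$ forces $\eta'=1$ and $\Gamma=\E^{\varphi J}$.
\end{proof}

Here $\ell(a,c)=\infty$, so no choice of $\Phi$ belongs to the Cartwright class.

\section{Non-uniqueness results}\label{s5}

We now show that Theorem~\ref{thmMain} and Corollary~\ref{corSigma} are optimal for all lengths.

\begin{theorem}\label{thmSharp}
Let $\ell$, $\tilde\ell\in(0,\infty]$ and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are operators $S$ and $\tilde S$ of lengths $\ell$ and $\tilde\ell$ which satisfy Hypothesis~\ref{hyp}, have $R=\tilde R=I$ and smooth potentials, and are not Liouville equivalent although $\rho=\tilde\rho$. They have the following properties.
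\begin{enumerate}
\item[(i)] If both lengths are finite, then $\Delta=(\ell+\tilde\ell)/(2\pi)$ and $\sigma+\tilde\sigma=(\ell+\tilde\ell)/\pi$.
\item[(ii)] In any case, $\ln^+\|\Phi(z,c)\|$, $\ln^+\|\tilde\Phi(z,\tilde c)\|$ and $\int_0^\pi|v(r\E^{\I\theta})|\,d\theta$ are all $O(\omega(r)\,r\ln r)$ as $r=|z|\to\infty$.
\end{enumerate}
\end{theorem}

The idea is to take two model operators with disjoint spectra and to insert the spectrum of each into the other one, half of it at the left endpoint and half of it at the right endpoint. Decreasing $\omega$, we may assume that $\omega(r)=o(\ln r)$.

To define the model operator of length $\ell$, let $(a,b)=(-\ell/2,\ell/2)$. Choose disjoint compact intervals $I_n\subset(0,b)$ of positive length at most one which increase to $b$, taking $I_n=[2n,2n+1]$ if $b=\infty$. Let $q\ge1$ be a smooth even function which is nondecreasing on $[0,b)$ and equal to a constant $q_n$ on $I_n$. If $q_n$ tends to infinity fast enough, then $|I_n|\ge q_n^{-1/2}$, the function $1/q$ is integrable, and
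\[
 h(r):=\int_a^b\min(r,r^2/q(x))\,dx=O(r\omega(r)).
\]
Note that $h(r)=o(r\ln r)$ and $h(r)\le\ell r$. Let $Q$ be given by \eqref{eqQ} with $V=0$, and let $\Phi=w\phi$ be the solution from Lemma~\ref{lemPhi} with $c=0$. By symmetry, $\Psi(z,x)=(\Phi_2(z,-x),\Phi_1(z,-x))^\top$ is a solution as well, and \eqref{eqPhiBound} gives
\begin{equation}\label{eqModel}
 \|\Phi(z,x)\|\le w(x)\E^{h(|y|)},\qquad\|\Psi(z,x)\|\le w(x)^{-1}\E^{h(|y|)},\qquad x\in(a,b).
\end{equation}
The model operator $S_0$ is the self-adjoint realization whose domain contains $\Phi$ near $a$ and $\Psi$ near $b$. Its spectrum $\Lambda$ is the zero set of
\[
 D(z)=W_x(\Psi(z,\cdot\,),\Phi(z,\cdot\,))=\lim_{x\to b}\phi_2(z,x).
\]
This function is even, with $D(0)=1$ and $|D(z)|\le\E^{h(|y|)}$. By Jensen's formula, $\Lambda$ has $o(r\ln r)$ points in $[-r,r]$, and hence $D=D^+D^-$ with
\[
 D^\pm(z)=\prod_{\lam\in\Lambda^\pm}\Bigl(1-\frac z\lam\Bigr)\E^{z/\lam},\qquad\Lambda^\pm=\{\lam\in\Lambda:\pm\lam>0\}.
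\]
Finally, let $\beta(r)$ be the sum of $1/\lam$ over all $\lam\in\Lambda\cap(0,r]$.

\begin{lemma}\label{lemModel}
The model operator has the following properties.
\begin{enumerate}
\item[(i)] For $\lam\in\Lambda$ we have $\int_a^b\|\Phi(\lam,x)\|^2dx=|\dot D(\lam)|\ge C^{-1}\E^{-8h(|\lam|)}$. For $\lam\in\R$ we have $|D(\lam)|\ge C^{-1}\E^{-8h(|\lam|)}\dist(\lam,\Lambda)$.
\item[(ii)] We have $\beta(r)/\ln r\to\ell/\pi$ and $\beta(r)=O(\omega(r)\ln r)$, and uniformly in $\arg z$,
\[
 \ln|D^\pm(z)|\le\pm\beta(|z|)\re z+o(|z|\ln|z|).
\]
\item[(iii)] Let $M\subset\R\setminus\Lambda$ be discrete and $\sum_{\mu\in M}|c_\mu|\E^{|\mu|/2}<\infty$. If $\sum c_\mu\Phi(\mu,\cdot\,)$ is square integrable near $b$, or $\sum c_\mu\Psi(\mu,\cdot\,)$ is square integrable near $a$, then all $c_\mu$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For real $\lam\ne0$ write $\phi=\varrho(\sin\vartheta,\cos\vartheta)^\top$ with $\varrho\to1$ and $\vartheta\to0$ at $a$. Then $\vartheta'=\lam-q\sin2\vartheta$ and $\varrho'/\varrho=-2q\sin^2\vartheta$. Suppose that $x\le0$ and $q(x)\ge2|\lam|$, and let $\alpha=\arcsin(|\lam|/q(x))$. On $(a,x]$ we have $q\sin2\alpha>|\lam|$, so $\vartheta$ cannot leave $(-\alpha,\alpha)$ there. Consequently $2q\sin^2\vartheta\le8\min(|\lam|,\lam^2/q)$ on $(a,0]$, this being trivial where $q<2|\lam|$. It follows that $\varrho\ge\E^{-4h(|\lam|)}$ on $(a,0]$, and so
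\[
 K(\lam,\lam,0)\ge C^{-1}\E^{-8h(|\lam|)}.
\]
For $\lam\in\Lambda$, the solutions $\Phi$ and $\Psi$ are proportional and have the same norm, so they agree up to sign. The Lagrange identity gives $\dot D(\lam)=-\int_a^b\Psi^\top\Phi\,dx$, which proves the first claim. For $z\notin\Lambda$, the resolvent $(S_0-z)^{-1}$ maps the restriction of $\Phi(z^*,\cdot\,)$ to $(a,0)$ to a function which equals $\pm K(z,z,0)\Psi(z,\cdot\,)/D(z)$ on $(0,b)$. Taking norms, we obtain
\begin{equation}\label{eqRes}
 |D(z)|\ge\dist(z,\Lambda)K(z,z,0),
\end{equation}
which proves the second claim.

(ii) By \eqref{eqRes} and Lemma~\ref{lemK}~(i) and (iv), we have $|D(\I y)|\ge y\E^{2|c|y}K(0,0,c)$ for $y>0$ and every $c\in(a,0)$. Together with the upper bound on $D$, this shows $\ln|D(\I y)|/y\to\ell$. Now apply \eqref{eqCarleman} to $D(\I z)$. The integral over the arc is $o(r\ln r)$ by Jensen's formula, so that
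\[
 \beta(r)=\frac1\pi\int_1^r\frac{\ln|D(\I y)|}{y^2}\,dy+o(\ln r).
\]
This gives both claims about $\beta$. Moreover, with $r=|z|$ and sums over $\Lambda^+$,
\[
 \ln|D^\pm(z)|\le\pm\beta(r)\re z+\sum_{\lam\le r}\ln\frac{2r}{\lam}+C\sum_{\lam>r}\frac{r^2}{\lam^2},
\]
and both sums are $o(r\ln r)$.

(iii) By symmetry it suffices to treat $u=\sum c_\mu\Phi(\mu,\cdot\,)$. Rescale a fixed smooth bump function to obtain $\chi_n\ge0$ with integral one, supported in the right half of $I_n$, and let $f_n=(0,\chi_n/w)^\top$. On this support $q=q_n$ and $1/w\le\exp(-\sqrt{q_n}/2)$, and each derivative of $f_n$ costs at most a power of $q_n$. So $\tau^kf_n\to0$ in $L^2$ for every $k\ge0$. Since $|\phi_2(\mu,x)|\le1$ for real $\mu$, we get
\[
 0=\lim_{n\to\infty}\int(\tau^kf_n)^\top u\,dx=\lim_{n\to\infty}\sum_{\mu}c_\mu\mu^k\int\chi_n(x)\phi_2(\mu,x)\,dx=\sum_\mu c_\mu D(\mu)\mu^k.
\]
The Fourier transform of the measure $\sum c_\mu D(\mu)\delta_\mu$ is analytic in a strip and all its derivatives vanish at zero. Hence this measure is zero.
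\end{proof}

Property (iii) allows us to insert infinitely many eigenvalues at both endpoints at once.

\begin{proposition}\label{propInsert}
Let $M=M_1\cup M_2\subset\R\setminus\Lambda$ be discrete with $\dist(M_1,M_2)>0$, and let $\gamma_\mu>0$ satisfy $\sum_{\mu\in M}\gamma_\mu\E^{|\mu|}<\infty$. Let $G$ be a real entire function whose zeros are simple and form the set $M_2$. Then there are an operator $\check S$ on $(a,b)$, with weight $I$ and a smooth potential, and a solution $\check\Phi$ as in Hypothesis~\ref{hyp} such that
\begin{equation}\label{eqCheckBound}
 \|\check\Phi(z,0)\|\le C(1+|y|^{-1})|G(z)|\E^{h(|y|)}
\end{equation}
and such that the spectral measure is
\begin{equation}\label{eqCheckRho}
 \sum_{\lam\in\Lambda}\frac{\delta_\lam}{|\dot D(\lam)|G(\lam)^2}+\sum_{\mu\in M_1}\frac{\gamma_\mu\,\delta_\mu}{G(\mu)^2}+\sum_{\mu\in M_2}\frac{\delta_\mu}{\gamma_\mu\dot G(\mu)^2D(\mu)^2}.
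\end{equation}
\end{proposition}

\begin{proof}
Put $\xi_\mu=\sqrt{\gamma_\mu}\,\Phi(\mu,\cdot\,)$ for $\mu\in M_1$ and $\xi_\mu=\sqrt{\gamma_\mu}\,\Psi(\mu,\cdot\,)$ for $\mu\in M_2$. Let $\Pi(x):\C^2\to\ell^2(M)$ be the matrix with rows $\xi_\mu(x)^\top$, let $\Pi_j$ be its part with rows in $M_j$, and let $X$ be multiplication with $\mu$ in $\ell^2(M)$. On $\ell^2(M_1)\oplus\ell^2(M_2)$ define
\[
 T(x)=\begin{pmatrix}I+\int_a^x\Pi_1\Pi_1^\top&Z(x)\\ Z(x)^\top&-I-\int_x^b\Pi_2\Pi_2^\top\end{pmatrix},\qquad Z_{\mu\nu}(x)=\frac{W_x(\xi_\mu,\xi_\nu)}{\mu-\nu}.
\]
By \eqref{eqModel}, the entries of $T-\Sigma$, where $\Sigma=\mathrm{diag}(I,-I)$, are $O(\sqrt{\gamma_\mu\gamma_\nu})$ locally uniformly in $x$, and for $Z$ this holds uniformly on $(a,b)$. The real part of $\Sigma T$ is at least $I$, so $T$ is invertible with $\|T^{-1}\|\le1$. Both $T$ and $T^{-1}$ are smooth in $x$ and preserve the domain of $X$. The Lagrange identity gives
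\begin{equation}\label{eqT}
 T'=\Pi\Pi^\top,\qquad XT-TX=-\Pi J\Pi^\top.
\end{equation}

We claim that, in the weak operator topology,
\begin{equation}\label{eqTlim}
 \lim_{x\to a}T(x)^{-1}=\mathrm{diag}(I,0),\qquad\lim_{x\to b}T(x)^{-1}=\mathrm{diag}(0,-I).
\end{equation}
Indeed, let $(k_1,k_2)=T(x)^{-1}(g_1,g_2)$ for fixed $g=(g_1,g_2)$. The real part of the quadratic form of $\Sigma T$ shows that $\int_x^b\|\Pi_2(s)^\top k_2\|^2ds\le\|g\|^2$. Thus, for every weak limit point $k$ of $k_2$ as $x\to a$, the function $\Pi_2^\top k$ is square integrable on $(a,b)$, and $k=0$ by Lemma~\ref{lemModel}~(iii). So $k_2\to0$ weakly, and $Zk_2\to0$ in norm by dominated convergence. The upper left block of $T$ tends to $I$ in norm, whence $k_1\to g_1$. The other endpoint is treated in the same way.

Next, put $Y=T^{-1}\Pi$, $\Omega=\Pi^\top Y$ and $\check Q=Q+J\Omega-\Omega J$. This potential is smooth, real and symmetric. From \eqref{eqT} we obtain $XT^{-1}-T^{-1}X=YJY^\top$. Combined with $J(\Pi^\top)'+Q\Pi^\top=\Pi^\top X$, this yields
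\[
 J(Y^\top)'+\check QY^\top=Y^\top X.
\]
So the column $Y_\mu$ of $Y^\top$ solves the new equation with spectral parameter $\mu$. Since $(T^{-1})'=-YY^\top$, it follows from \eqref{eqTlim} that $\int_a^b\|Y_\mu\|^2dx=1$.

For a solution $f$ of the model equation with parameter $\zeta\notin M$, define
\[
 k_f=-(X-\zeta)^{-1}\Pi Jf=\Bigl(\frac{W_x(\xi_\mu,f)}{\mu-\zeta}\Bigr)_{\mu\in M},\qquad f^\circ=f-Y^\top k_f.
\]
Then $k_f'=\Pi f$, and substitution shows that $J(f^\circ)'+\check Qf^\circ=\zeta f^\circ$. For a second solution $g$ with parameter $z\notin M$, the same identities give
\begin{equation}\label{eqCirc}
\begin{split}
 W_x(f^\circ,g^\circ)&=W_x(f,g)-(\zeta-z)\,k_f^\top T^{-1}k_g,\\
 (f^\circ)^\top g^\circ&=f^\top g-(k_f^\top T^{-1}k_g)'.
\end{split}
\end{equation}
If $f=\Phi(\zeta,\cdot\,)$, then the first block of $k_f$ equals $\int_a^x\Pi_1f$ and tends to zero at $a$, while the second block stays in a compact set by \eqref{eqModel}. Hence $k_f^\top T^{-1}k_g\to0$ at $a$ for $f=\Phi(\zeta,\cdot\,)$ and $g=\Phi(z,\cdot\,)$, by \eqref{eqTlim}. In view of \eqref{eqCirc}, the solutions $\Phi^\circ(z,\cdot\,)$ are square integrable near $a$ and their mutual Wronskians vanish there. The same holds for $\Psi^\circ$ at $b$. Let $\check S$ be the self-adjoint realization whose domain contains $\Phi^\circ$ near $a$ and $\Psi^\circ$ near $b$. As $W_x(\Psi^\circ,\Phi^\circ)=D$, its Green's function is analytic outside of $\Lambda\cup M$, and its spectrum is contained in this set.

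The function $\Phi^\circ$ has at most simple poles, all in $M_2$, so $\check\Phi=G\Phi^\circ$ is real entire. It satisfies \eqref{eqCheckBound} because $\|k_f\|\le\|\Pi\|\|f\|/|y|$. For $\mu\in M_1$, the vector $k_{\Phi(\mu,\cdot)}$ is $\gamma_\mu^{-1/2}$ times the corresponding column of $T-I$, and for $\mu\in M_2$ we can read off the residue. This gives
\[
 \check\Phi(\mu,\cdot\,)=\begin{cases}\gamma_\mu^{-1/2}G(\mu)Y_\mu,&\mu\in M_1,\\ \gamma_\mu^{1/2}\dot G(\mu)D(\mu)Y_\mu,&\mu\in M_2.\end{cases}
\]
Similarly, $Y_\mu$ is a nonzero multiple of the value or the residue of $\Psi^\circ$ at $\mu$. By continuity in $z$, it satisfies both boundary conditions (if any) and is a normalized eigenfunction. For $\lam\in\Lambda$ we have $\Phi^\circ(\lam,\cdot\,)=\pm\Psi^\circ(\lam,\cdot\,)$, and by \eqref{eqCirc} this eigenfunction has the same norm as $\Phi(\lam,\cdot\,)$. In particular, $\check\Phi(z,\cdot\,)$ is nontrivial for every $z$. The mass of the spectral measure at an eigenvalue is the inverse square of the norm of $\check\Phi$ there, which gives \eqref{eqCheckRho}.
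\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Take model operators of lengths $\ell$ and $\tilde\ell$. For almost every $s\in\R$ there is an $\eps>0$ such that
\[
 |\lam-\mu-s|\ge\eps(1+|\lam|)^{-2}(1+|\mu|)^{-2},\qquad\lam\in\Lambda,\ \mu\in\tilde\Lambda,
\]
because the right-hand side is summable. Add such a constant $s$ to the second model operator, and shift $\tilde\Lambda^\pm$, $\tilde D$ and $\tilde D^\pm$ accordingly. Proposition~\ref{propInsert} and the estimates of Lemma~\ref{lemModel} persist, up to constants in the exponents. Now each point $\lam$ of one spectrum has distance at least $C^{-1}(1+|\lam|)^{-4}$ from the other spectrum. Define
\[
 \gamma_\mu=\frac{D^\mp(\mu)^2\tilde D^\mp(\mu)^2}{|\dot{\tilde D}(\mu)|\,D(\mu)^2},\quad\mu\in\tilde\Lambda^\pm,\qquad\quad
 \tilde\gamma_\lam=\frac{D^\mp(\lam)^2\tilde D^\mp(\lam)^2}{|\dot D(\lam)|\,\tilde D(\lam)^2},\quad\lam\in\Lambda^\pm.
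\]
At points of large modulus $r$, the numerators are at most $\exp(-C^{-1}r\ln r)$ and the denominators are at least $\exp(-o(r\ln r))$, by Lemma~\ref{lemModel}~(ii) and (i). Hence both sequences are admissible in Proposition~\ref{propInsert}.

We apply this proposition to the first model operator with $M_1=\tilde\Lambda^+$, $M_2=\tilde\Lambda^-$, $G=\tilde D^-$ and the weights $\gamma_\mu$. We apply it to the second one with $M_1=\Lambda^-$, $M_2=\Lambda^+$, $G=D^+$ and the weights $\tilde\gamma_\lam$. From now on, $S$, $\Phi$ and $\tilde S$, $\tilde\Phi$ denote the resulting operators and solutions. In both cases \eqref{eqCheckRho} reduces to
\[
 \rho=\tilde\rho=\sum_{\lam\in\Lambda}\frac{\delta_\lam}{|\dot D(\lam)|\,\tilde D^-(\lam)^2}+\sum_{\mu\in\tilde\Lambda}\frac{\delta_\mu}{|\dot{\tilde D}(\mu)|\,D^+(\mu)^2}.
\]

By \eqref{eqCheckBound}, Lemma~\ref{lemModel}~(ii) and the mean value inequality on discs of radius one, we have uniformly on the circle $|z|=r$
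\begin{align*}
 \ln\|\Phi(z,0)\|&\le-\tilde\beta(r)\re z+o(r\ln r),\\
 \ln\|\tilde\Phi(z,0)\|&\le\beta(r)\re z+o(r\ln r).
\end{align*}
The left-hand sides are subharmonic, so their means over circles are bounded below, whereas the main terms on the right have mean zero. Therefore, in each line the two sides differ by $o(r\ln r)$ in $L^1(d\theta)$. In particular,
\begin{equation}\label{eqFinal}
 \int_0^{2\pi}\biggl|\ln\frac{\|\Phi(r\E^{\I\theta},0)\|}{\|\tilde\Phi(r\E^{\I\theta},0)\|}+(\beta(r)+\tilde\beta(r))\,r\cos\theta\biggr|\,d\theta=o(r\ln r).
\end{equation}
This proves (ii). For finite lengths it gives $\sigma=\tilde\ell/\pi$, $\tilde\sigma=\ell/\pi$ and $\Delta=(\ell+\tilde\ell)/(2\pi)$, which is (i).

Finally, suppose that $S$ and $\tilde S$ were Liouville equivalent. Then $\Phi$ and $\Gamma\,(\tilde\Phi\circ\eta)$ would differ by a zero-free entire factor. By Lemma~\ref{lemK}~(iii), the logarithm in \eqref{eqFinal} would be the sum of a harmonic function on $\C$ and a term of size $O(1+|z|)$. Its integral against $\cos\theta$ would then be $O(r)$, which contradicts \eqref{eqFinal}.
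\end{proof}

\end{document}
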